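# Computational Thresholds for Transformer-Based Next-Token Prediction in a Language Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalization bounds for transformers describe an empirical risk minimizer and leave open how much text an efficient algorithm needs. We answer this question for the nonparametric two-factor language model and for its extension to Zipf word frequencies. Let there be $n$ documents of length $T$, a vocabulary of size $W$, and memory $r$. Consistent prediction is statistically possible once $nT$ exceeds $W$. In polynomial time it is possible exactly when, in addition, many $(r+1)$-grams are repeated inside a document. For equally frequent words this means $nT^2\gg W^{r+1}$. Above the threshold, a spectral algorithm computes the weights of a consistent two-block transformer. Below it, every polynomial-time learner fails under the standard noisy XOR conjecture. For $T\ll W$, statistical query learners fail unconditionally. The gap between the two thresholds closes when the Zipf exponent is at least $1-1/(2r+2)$.

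## 1 Introduction

Statistical theory explains a neural architecture by analyzing it on a data model that reflects its intended use. This approach has given convergence rates for feedforward networks under compositional structure [27], and for transformers in in-context regression [9, 17]. Kong, Dexheimer and Schmidt-Hieber [18] carried it over to text. In their nonparametric two-factor (N2F) language model, the next token depends on unknown embeddings of the last $r$ tokens. The dependence is through one function shared by all documents and a second function that is redrawn for each document. They prove that a transformer fitted to $n$ documents pays only $W/n$ for a vocabulary of size $W$. An $r$-gram table, by comparison, has $W^{r+1}$ entries.

These guarantees concern a global minimizer of a non-convex loss. They extend to a computed estimator only if its optimization error is small, and it was not known when this can be achieved. For pre-training, the relevant question is therefore how much text an algorithm with polynomial running time needs.

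In this work we determine that amount, up to factors $W^\varepsilon$. Let $\mu$ be the vector of word frequencies. Statistically, it is enough that the number of tokens $nT$ exceeds $W$. A polynomial-time learner also needs

$$nT^2\,\|\mu\|_2^{2(r+1)}\gg1. \tag{1}$$

Up to constants, the left side is the expected number of pairs of equal, non-overlapping $(r+1)$-grams that lie in the same document. We prove that (1) is sufficient and, under the noisy XOR conjecture, necessary (Theorem 1). Three consequences follow.

- The linear dependence on $W$ in [18] cannot be attained in polynomial time (Corollary 4).
- For a fixed number of tokens, longer documents make pre-training computationally easier.
- Zipf's law with exponent close to one removes the computational barrier.

The last two statements give a rigorous counterpart to the empirical finding that repetition and skewed word frequencies drive the emergence of in-context learning [8].

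The learner groups words into classes by comparing two distant parts of each document. A transformer then counts class patterns in the prompt. The analysis needs no eigenvalue gap and no diversity assumption on the contexts. Under Zipf's law the learner starts from the most frequent words and enlarges its vocabulary in stages. The lower bound turns a single noisy XOR instance into a corpus that is hard at all word frequencies simultaneously.

Section 2 introduces the model and Section 3 the transformers and learners. Section 4 states the results and derives the polynomial-time upper bounds from two propositions. Section 5 describes the constructions, and Section 6 discusses related work. The remaining proofs are in the appendices.

### 1.1 Notation

We write $[n]=\{1,\dots,n\}$ and identify tokens with elements of $[W]$. Throughout, $k:=r+1$. For a law $\lambda$, the $j$-fold product is $\lambda^j$. For an $r$-tuple $y$, the $k$-tuple $a\oplus_jy$ is obtained by inserting $a$ at position $j$. If the entries are sets, the same symbol denotes their product. For a partition $\mathcal C$, the class containing $a$ is $\mathcal C(a)$. The constants $c,C$ and those hidden in $\lesssim$ do not depend on $n,T,W$ or on the unknown parts of the model.

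## 2 Statistical modeling of next-token prediction

### 2.1 Background

In the N2F model [18], each document has a latent context function $h$, and

$$\mathbb P(X_{t+1}=w\mid h,X_1,\dots,X_t)\propto\mu(w)\exp\big(g_0(Z_{1,t})^\top\phi_1(w)+h(Z_{2,t})^\top\phi_2(w)\big). \tag{2}$$

Here $\phi_1:[W]\to[-1,1]^{m_1}$ and $\phi_2:[W]\to\mathbb S^{m_2-1}$ are unknown embeddings. The vector $Z_{i,t}$ stacks the $\phi_i$-embeddings of the last $r_i$ tokens, padded with zeros at the start of a document. The functions $g_0$ and $h$ are Hölder smooth, and $\|h\|_2\equiv\delta_2$.

In [18], $\mu$ is uniform, so all words have comparable frequencies. We allow a general $\mu$. It plays the role of the word bias in the log-bilinear model [20].

### 2.2 Data generating process

Our upper bounds use only the boundedness and smoothness of (2). We state them for the following larger class. Fix $r,m\in\mathbb N$, $\beta\in(0,1]$ and $B\ge2$.

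**Definition 1 (Embedded language model).** The model consists of a known law $\mu$ on $[W]$, an unknown embedding $\phi:[W]\to[-1,1]^m$, an unknown distribution of a context $h$, and unknown functions $q_h:[W]^k\to[1/B,B]$. These satisfy $\sum_w\mu(w)q_h(x,w)=1$ for all $x\in[W]^r$, and

$$|q_h(z)-q_h(z')|\le B\sum_{j=1}^kd(z_j,z_j'),\qquad d(a,b):=\|\phi(a)-\phi(b)\|_\infty^\beta.$$

A document is generated by drawing $h$ and then, for $t\ge r$,

$$\mathbb P(X_{t+1}=w\mid h,X_1,\dots,X_t)=\mu(w)\,q_h(X_{t-r+1},\dots,X_t,w).$$

For $t<r$, this conditional probability may be any number in $[\mu(w)/B,\,B\mu(w)]$.

The N2F model with bounded Hölder norms is of this form, with $\phi=(\phi_1,\phi_2)$ and $r=r_1\vee r_2$.

The corpus consists of $n$ independent documents of length $T+1$. As in [18], a predictor $\widehat p$ receives the first $T$ tokens of a new document, called the prompt. Its risk is the excess log-perplexity

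$$\mathcal R(\widehat p):=\mathbb E\,\mathrm{KL}\big(\mathbb P(X_{T+1}=\cdot\mid h,X_1,\dots,X_T)\,\big\|\,\widehat p(X_1,\dots,X_T)\big).$$

The expectation includes the corpus and any randomization.

## 3 The transformer function class

We use the architecture of [18], without output clipping.

**Definition 2 (Transformer).** Token $X_t$ is mapped to $x_t=Ee_{X_t}+P_t\in\mathbb R^N$. The positional encoding $P_t$ vanishes in the first $N/2$ coordinates and contains $(\sin(t/T),\cos(t/T))$ among the others. A block first applies multi-head attention,

$$x_t\mapsto x_t+\sum_i\sum_{s=1}^T\frac{\exp(x_s^\top U_ix_t)}{\sum_{s'}\exp(x_{s'}^\top U_ix_t)}V_ix_s,$$

and then applies one ReLU network to every position. After the last block, the prediction is $\operatorname{softmax}(Dx_T)$.

**Definition 3 (Learner).** A learner maps $\mu$ and the corpus to a predictor. It is *polynomial-time* if training and evaluation take time polynomial in $n,T,W$. It is *consistent* for a class of models if its maximal risk over the class tends to zero as $W\to\infty$.

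A learner need not output a transformer, so the lower bounds apply to every architecture. In the upper bounds we ignore rounding, because the linear algebra is needed only to inverse polynomial accuracy.

## 4 Risk bounds

**Assumption 1 (Zipf's law).** For some $\alpha\in[0,1]$ and all $w\in[W]$, the ratio of $\mu(w)$ to $w^{-\alpha}/\sum_{v\le W}v^{-\alpha}$ lies in $[1/B,B]$.

The setting of [18] is $\alpha=0$. Put

$$\eta:=\min(1/2,\,1-\alpha),\qquad\text{so that}\qquad\|\mu\|_2=W^{-\eta+o(1)}.$$

Frequent words can help only if they resemble the other words. Let $\mu_J:=\mu(\cdot\mid[J])$, and let $\mathcal W_d$ be the 1-Wasserstein distance for the pseudo-metric $d$.

**Assumption 2 (imposed only for $\alpha>1/2$).** For a fixed non-increasing function $\omega$ with $\omega(J)\to0$, we have $\mathcal W_d(\mu_J,\mu)\le\omega(J)$ for all $J\le W$.

For exact Zipf weights and an i.i.d. sequence of embeddings, this holds almost surely for some $\omega$, by the strong law for weighted averages. Let $\mathcal M_\alpha$ be the class of embedded language models that satisfy the assumptions.

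The general lower bound rests on a standard hypothesis of average-case complexity [2, 6, 11].

**Conjecture (Noisy XOR).** Fix $\ell\ge3$, $\theta_0\in(0,1)$ and $\varepsilon>0$. Draw $y_1,\dots,y_\ell$ independently and uniformly from $\{\pm1\}^V$. A sample consists of a uniform $(i_1,\dots,i_\ell)\in[V]^\ell$ and a sign. The conditional mean of the sign is $\theta_0\prod_jy_j(i_j)$ in the planted case and $0$ in the null case. Given $V^{\ell/2-\varepsilon}$ independent samples, every randomized polynomial-time algorithm distinguishes the two cases with advantage $o(1)$.

This partite form follows from the usual one. Split the variables into $\ell$ groups and keep the samples that contain one variable from each group.

We can now state the main result.

**Theorem 1.** *Let $n=\lceil W^\nu\rceil$ and $T=\lceil W^\tau\rceil$ with $\nu,\tau>0$, and let $\alpha\in[0,1]$. The following hold for $\mathcal M_\alpha$.*

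1. *If $\nu+\tau>1$, there is a consistent learner.*
2. *If $\nu+\tau>1$ and $\nu+2\tau>2(r+1)\eta$, there is a consistent polynomial-time learner. Its output is a transformer with two blocks.*
3. *If $\nu+\tau<1$, no learner is consistent.*
4. *If $\nu+2\tau<2(r+1)\eta$ and the noisy XOR conjecture holds, no polynomial-time learner is consistent.*

*In parts 3 and 4 we assume $m\ge5$, $B\ge C_r$ and $\omega(J)\ge C_r/J$, for a constant $C_r$ depending only on $r$. Both parts hold already for N2F models with $r_2=r$, $m_2=5$, $g_0=0$ and two infinitely smooth context functions.*

The second condition in part 2 is (1) on the polynomial scale. The thresholds are as follows.

| Zipf exponent | Any learner | Polynomial time |
|---|---|---|
| $0\le\alpha\le\frac12$ | $nT\gg W$ | $nT^2\gg W^{r+1}$ |
| $\frac12<\alpha<1-\frac1{2r+2}$ | $nT\gg W$ | $nT\gg W$ and $nT^2\gg W^{2(r+1)(1-\alpha)}$ |
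| $1-\frac1{2r+2}\le\alpha\le1$ | $nT\gg W$ | $nT\gg W$ |

For example, let $r=2$ and $T=\sqrt W$. With equally frequent words, $W^{1+\varepsilon}$ tokens contain enough information, but an efficient learner needs about $W^{5/2}$ tokens. With Zipf exponent at least $5/6$, an efficient learner needs only $W^{1+\varepsilon}$.

For the model of [18], the upper bound is non-asymptotic and loses only logarithmic factors in the threshold.

**Theorem 2.** *Suppose $\min_w\mu(w)\gtrsim1/W$. There is a polynomial-time learner whose output $\widehat p$ is a two-block transformer and which satisfies, for every embedded language model and all $n,T,W$,*

$$\mathcal R(\widehat p)\lesssim\Delta^{\beta^2/(8km(m+2\beta))},\qquad\Delta:=\frac1T+\log^3(enW)\Big(\frac1n+\frac{W^{r+1}}{nT^2}\Big).$$

The embeddings and the distribution of contexts are arbitrary here. We do not claim that the exponent of $\Delta$ is optimal.

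For a broad class of training methods, no conjecture is needed. A *statistical query learner* [12] submits polynomially many adaptively chosen functions $f$ from documents to $[0,1]$. Each answer may differ from $\mathbb Ef$ by up to

$$\max\Big\{1/n,\ \sqrt{\mathbb Ef\,(1-\mathbb Ef)/n}\Big\},$$

which is the order of the sampling error for $n$ documents. Its computation is otherwise unrestricted.

**Theorem 3.** *In the setting of Theorem 1(4), without the conjecture, suppose $\tau<1$. Then no statistical query learner is consistent for all admissible answers.*

Each coordinate of a clipped gradient is such a query. Theorem 3 therefore covers polynomially many gradient steps on any network of polynomial size, provided the gradients may be perturbed at the level of their sampling error.

The hard models in Theorem 1 have embeddings with finitely many values, whereas [18] assumes that $\phi_2$ is nearly uniform on the sphere. A gap remains under that assumption.

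**Corollary 4.** *Assume the noisy XOR conjecture. Let $\mu$ be uniform, $r_1=r$, $m_1=4$, $m_2=2$ and $\nu+\tau<(r+1)/2$. Then no polynomial-time learner is consistent for the N2F models that satisfy the embedding and smoothness conditions of [18, Assumptions 1 and 2].*

For $r\ge2$ this range contains points with $\nu>1$. At those points, the empirical risk minimizer converges at a polynomial rate by [18, Corollary 2]. No efficient algorithm can then make the optimization error negligible.

Our learner is spectral. We do not prove that gradient descent succeeds above the threshold, and we do not treat the boundary cases of Theorem 1.

### 4.1 Proof of the polynomial-time upper bounds

Let $Q_h$ be the density, with respect to $\mu^k$, of $k$ consecutive tokens of the stationary chain with context $h$ (Lemma 7).

Let $\lambda$ be a law on $A\subset[W]$, and let $\mathcal C$ be a partition of $A$. A *resample* of $a\sim\lambda$ is a draw $a'$ from $\lambda(\cdot\mid\mathcal C(a))$. The pair $(a,a')$ is exchangeable. We measure the quality of $\mathcal C$ by

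$$\operatorname{err}(\mathcal C,\lambda):=\mathbb E|Q_h(Z)-Q_h(Z')|,$$

where $h$ is a random context, $Z\sim\lambda^k$, and $Z'$ resamples each coordinate of $Z$ independently. Put $\kappa:=\beta/(2m+4\beta)$.

The first proposition is the main step. It uses word classes on a set $A$ to learn word classes on a larger set $A'$.

**Proposition 5.** *Let $A\subset A'\subset[W]$, $\lambda=\mu(\cdot\mid A)$ and $\lambda'=\mu(\cdot\mid A')$. Let $\mathcal C$ be a partition of $A$ and let $K\in\mathbb N$. Put $\varrho=\mu(A)$, $u=\min_{a\in A'}\mu(a)$, $v=\min_{\gamma\in\mathcal C}\mu(\gamma)$ and*

$$\zeta:=\frac1T+\log^3(enW)\Big(\frac1n+\frac1{nTu\varrho^r}+\frac1{nT^2uv^r\varrho^k}\Big).$$

*From $n$ documents one can compute, in time polynomial in $n,T,W,K,1/u$, a partition $\mathcal C'$ of $A'$ into at most $K$ classes, each of $\lambda'$-mass at least $K^{-2}$, such that*

$$\mathbb E\operatorname{err}(\mathcal C',\lambda')\lesssim\big(\operatorname{err}(\mathcal C,\lambda)+\mathcal W_d(\lambda,\lambda')+K^{-2\beta/m}+K\zeta\big)^\kappa.$$

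The second proposition turns word classes into a predictor.

**Proposition 6.** *Let $\mathcal C$ partition $[W]$ into at most $K$ classes, each of $\mu$-mass at least $K^{-2}$. In polynomial time one can construct a two-block transformer $\widehat p$ with $N=O(K)$ and*

$$\mathcal R(\widehat p)\lesssim\operatorname{err}(\mathcal C,\mu)+K^{2k}/\sqrt T.$$

*Proof of Theorem 2.* Apply Proposition 5 with $A=A'=[W]$ and the partition into singletons. Then $\operatorname{err}(\mathcal C,\lambda)=0$, $\varrho=1$ and $u,v\gtrsim1/W$. Since $k\ge2$, we have $W/(nT)\le1/n+W^k/(nT^2)$. Hence $\zeta\lesssim\Delta$.

Choose $K=\lceil\Delta^{-1/(8k)}\rceil$. For $\Delta\le1$, the two propositions give

$$\mathcal R\lesssim(\Delta^{\beta/(4km)}+\Delta^{1/2})^\kappa+\Delta^{1/4},$$

which is the claim. For $\Delta>1$ they give $\mathcal R\lesssim1$. ∎

*Proof of Theorem 1(2).* For $\alpha\le1/2$, apply Theorem 2. Now let $\alpha>1/2$, so that $\eta=1-\alpha$.

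Fix an integer $L$ and $\delta\in(0,1/(2L))$, both chosen below. Put $J_l=\lceil W^{l/L}\rceil$ and $K=\lceil W^\delta\rceil$. Let $\mathcal C_1$ be the partition of $[J_1]$ into singletons. For $l<L$, obtain a partition $\mathcal C_{l+1}$ of $[J_{l+1}]$ from $\mathcal C_l$ by Proposition 5, using $\lfloor n/L\rfloor$ fresh documents.

In step $l$, write $x=l/L$ and $y=\eta(1-x)$. Up to logarithmic factors, Assumption 1 gives

$$\varrho\gtrsim W^{-y},\qquad u\gtrsim W^{-y-x-1/L},\qquad v\gtrsim W^{-y-1/L}.$$

For the last bound, use $v\ge\varrho K^{-2}$ if $l\ge2$ and $v=\min_{a\le J_1}\mu(a)$ if $l=1$. Again up to logarithms, it follows that

$$nTu\varrho^r\gtrsim W^{g_1(x)-1/L},\qquad nT^2uv^r\varrho^k\gtrsim W^{g_2(x)-k/L},$$

where

$$g_1(x)=\nu+\tau-k\eta(1-x)-x,\qquad g_2(x)=\nu+2\tau-2k\eta(1-x)-x.$$

Both functions are affine. At $x=0$ we have $2g_1(0)>g_2(0)>0$, and at $x=1$ both are at least $\nu+\tau-1>0$. They are therefore bounded away from zero on $[0,1]$. For large $L$, every step has $\zeta\lesssim W^{-c}$, with $c>0$ independent of $\delta$.

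Choose $\delta<\min\{c,\tau/(4k)\}$. Then $K\zeta\to0$ and $K^{2k}/\sqrt T\to0$. Also $\mathcal W_d(\mu_{J_l},\mu_{J_{l+1}})\le2\omega(J_1)\to0$. By Jensen's inequality, the numbers $e_l=\mathbb E\operatorname{err}(\mathcal C_l,\mu_{J_l})$ satisfy

$$e_1=0,\qquad e_{l+1}\lesssim(e_l+o(1))^\kappa.$$

Since $L$ is constant, $e_L\to0$. Proposition 6 completes the proof. ∎

## 5 Outline of the constructions

**Learning word classes.** Two words should share a class if exchanging them barely changes $Q_h$ for most contexts $h$. This is measured by the Gram kernel

$$M(a,b):=\sum_{j=1}^k\mathbb E\big[Q_h(a\oplus_jY)\,Q_h(b\oplus_jY)\big],\qquad Y\sim\lambda^r. \tag{3}$$

Both factors contain the same $h$. They must therefore be estimated from the same document, which explains the factor $nT^2$.

Let $s=\lfloor T/(8k)\rfloor$. In each document, take disjoint $k$-grams $U_1,\dots,U_s$ from the second quarter and $V_1,\dots,V_s$ from the last quarter. For $a\in A'$, $\gamma\in\mathcal C$ and $y\in\mathcal C^r$, define

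$$F_j(a,y)=\frac{\#\{i:U_i\in a\oplus_jy\}}{s\,\mu(a)\mu^r(y)},\qquad G_j(\gamma,y)=\frac{\#\{i:V_i\in\gamma\oplus_jy\}}{s\,\mu(\gamma)\mu^r(y)},$$

$$H_j(a,\gamma)=\sum_{y\in\mathcal C^r}\lambda^r(y)F_j(a,y)G_j(\gamma,y).$$

We view kernels on $A'\times\mathcal C$ as operators from $L^2(\lambda)$ to $L^2(\lambda')$. Their operator and Hilbert–Schmidt norms are $\|\cdot\|_{\rm op}$ and $\|\cdot\|_{\rm HS}$. The algorithm behind Proposition 5 has four steps.

1. Let $\widehat M$ be the average of $\sum_jH_j$ over the documents.
2. Compute a best approximation $\widetilde M$ of $\widehat M$ of rank at most $K$.
3. Cluster the rows $\widetilde M(a,\cdot)\in L^2(\lambda)$, with weights $\lambda'(a)$, by a constant-factor approximation algorithm for $K$-means.
4. Merge every class of $\lambda'$-mass below $K^{-2}$ into the heaviest class.

For Euclidean $K$-means, a constant-factor approximation is computable in polynomial time [1]. The weights can be represented, within a factor two, by repeating each point at most $\lceil1/u\rceil$ times.

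**Prediction.** The first transformer block copies the classes of the previous $r$ tokens to each position. The second block attends to the positions whose preceding classes match the end of the prompt, and averages the classes found there.

**Lower bounds.** We give each word a hidden sign. The context decides whether the product of the signs in certain $k$-grams tends to be positive or negative. A document then consists of noisy parity equations that share one unknown variable, its context. Frequent words yield many equations in few variables, and rare words yield equations in many variables. All these systems must have the same solution. We produce them from one XOR instance by multiplying pairs of equations that agree on selected coordinates.

## 6 Related work

Risk bounds for transformers in the N2F model [18] and in in-context regression [9, 17] concern empirical risk minimizers. For Bayesian predictors, the error of learning shared parameters is known to scale with $1/(nT)$ [15]. Theorem 1(1) is a benchmark of this type, and its proof is the classical mixture argument [32].

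The counting mechanism in Proposition 6 is an induction head [24]. Transformers that implement it for Markov data are constructed in [23, 25], and [23] also analyzes gradient descent. There the alphabet is small enough for transitions to be estimated from the prompt alone. In our setting $T$ may be far below $W$, and the difficulty is to learn which words should be treated alike.

Class-based language models go back to [7]. Spectral methods for word classes and for first-order block Markov chains appear in [14, 26, 28]. Multiplying estimates from two separated parts of a trajectory is used in [16] for mixtures of Markov chains. We allow higher order, continuous embeddings and an arbitrary distribution of contexts.

For low-rank tensors, efficient algorithms need roughly the square root of the number of entries [4, 21, 31]. The same exponent governs planted constraint satisfaction, with lower bounds for statistical queries [13] and for sum-of-squares refutation [19]. For uniform $\mu$, our threshold is this square-root rule applied to the $n\times W\times\dots\times W$ tensor of $k$-gram counts. The matching upper bound for nonparametric models and the threshold under Zipf's law do not follow from those results. Our signed words are the literals of [13]. Multiplying pairs of XOR equations is the resolution primitive used for reductions in [6], and the moment argument for Theorem 3 follows [5].

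Experiments link in-context learning to burstiness and Zipf frequencies [8], and the formation of induction heads to repeated bigrams [3]. Non-uniform inputs are known to make parities [10] and certain composition tasks [30] easier to learn. To our knowledge, the computational threshold as a function of corpus size, document length and Zipf exponent has not been determined before.

## A Properties of the token process

**Lemma 7.** *Fix $h$. All densities below are with respect to powers of $\mu$.*

(a) *Given the earlier tokens, any $j$ consecutive tokens have a density with values in $[B^{-j},B^j]$.*

(b) *The stationary density $Q_h$ takes values in $[B^{-k},B^k]$. It is $C$-Lipschitz for $d$ in each coordinate, and $q_h(x,w)=Q_h(x,w)/\sum_{w'}\mu(w')Q_h(x,w')$.*

(c) *Given $X_1,\dots,X_t$, the density of $(X_{t+i+1},\dots,X_{t+i+k})$ differs from $Q_h$ by at most $Ce^{-ci}$, uniformly.*

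*Proof.* Part (a) is the chain rule. The windows of length $r$ form a Markov chain whose $r$-step kernel dominates $B^{-r}\mu^r$. By Doeblin's theorem it has a unique stationary law, and it converges to that law geometrically in total variation.

Given the preceding window $x$, a $k$-gram $z$ has density $\prod_{j=1}^kq_h((x,z)_j,\dots,(x,z)_{j+r})$. This product is bounded and Lipschitz in $z$. Its average over the stationary law of $x$ is $Q_h(z)$, which gives the bounds in (b) and also (c). The formula for $q_h$ follows from stationarity. ∎

For each $K\in\mathbb N$, a grid on $[-1,1]^m$ splits $[W]$ into at most $K$ sets of $d$-diameter $\lesssim K^{-\beta/m}$. We call them *$K$-cells*. They depend on $\phi$ and appear only in the analysis.

## B Proof of Proposition 5

If $T<8k$ or $\zeta>1$, the partition with one class satisfies the claim. We therefore assume $T\ge8k$ and $\zeta\le1$.

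### B.1 Concentration

Let $Y\sim\lambda^r$, let $Y'$ be its coordinatewise resample, and let $b'\sim\lambda(\cdot\mid\gamma)$. Define

$$\overline M(a,\gamma):=\sum_j\mathbb E\big[Q_h(a\oplus_jY)\,Q_h(b'\oplus_jY')\big].$$

**Lemma 8.** $\mathbb E\|\widehat M-\overline M\|_{\rm op}^2\lesssim\zeta$.

*Proof.* By Lemma 7(c), given $h$, each pair $(U_i,V_{i'})$ has a density within $Ce^{-cT}$ of $Q_h\otimes Q_h$. Hence all entries of $\mathbb E\widehat M-\overline M$ are $O(e^{-cT})$, and so is its operator norm. It remains to bound the fluctuations. We treat each $j$ separately and omit it from the notation. Put $p=\lceil\log(nW)\rceil+2$ and

$$\Gamma:=1+\frac p{su\varrho^r}+\frac{p^2}{s^2uv^r\varrho^k}.$$

Then $p\Gamma/n\lesssim\zeta\le1$. In particular, $\Gamma\lesssim e^p$.

*Row and column sums.* Define

$$R_1(a)=\sum_\gamma\lambda(\gamma)H(a,\gamma),\qquad R_2(\gamma)=\sum_a\lambda'(a)H(a,\gamma).$$

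We claim that

$$\mathbb ER_i\lesssim1,\qquad\|\max R_i\|_{L^p}\lesssim\Gamma,\qquad i=1,2, \tag{4}$$

where the first bound holds for every argument of $R_i$.

The power $R_1(a)^p$ is a nonnegative combination of products of indicators. Each product involves at most $2p$ of the disjoint $k$-grams. By Lemma 7(a), $\|R_1(a)\|_{L^p}$ is at most $B^{2k}$ times its value for i.i.d. tokens with law $\mu$. The same holds for the mean and for $R_2$. We may thus compute with i.i.d. tokens, for which both means equal one.

For independent variables $\xi_i\in[0,b]$, the Chernoff bound gives

$$\Big\|\sum\xi_i\Big\|_{L^p}\lesssim\mathbb E\sum\xi_i+pb. \tag{5}$$

Put

$$\overline G(y):=\sum_\gamma\lambda(\gamma)G(\gamma,y)=\frac{\#\{i:V_i\in A\oplus_jy\}}{s\varrho\,\mu^r(y)}.$$

There are at most $W^r\le e^{rp}$ values of $y$. Hence (5) yields

$$\big\|\max_y\overline G(y)\big\|_{L^p}\lesssim1+\frac p{s\varrho v^r}.$$

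The average $\sum_y\lambda^r(y)\overline G(y)$ equals $\#\{i:V_i\in A^k\}/(s\varrho^k)$. Its $L^p$-norm is $\lesssim1+p/(s\varrho^k)$.

Now condition on the $V_i$. Then

$$R_1(a)=\sum_{i=1}^s\sum_y\frac{\mathbf 1\{U_i\in a\oplus_jy\}\,\overline G(y)}{s\,\mu(a)\varrho^r}$$

is a sum of $s$ independent terms, each bounded by $\max\overline G/(su\varrho^r)$. Its conditional mean is $\sum_y\lambda^r(y)\overline G(y)$. Since $u\le\varrho$, another application of (5) gives $\|R_1(a)\|_{L^p}\lesssim\Gamma$.

For $R_2$, exchange the roles of the $U_i$ and $V_i$, and use $\mu(A')\ge\varrho$ and $\mu(\gamma)\ge u$. Taking a maximum over at most $W\le e^p$ arguments costs a factor $e$. This proves (4).

*The sum over documents.* We use [29, Theorem I]. For independent centered $d_1\times d_2$ matrices $S_i$, it states that

$$\Big(\mathbb E\Big\|\sum S_i\Big\|_{\rm op}^2\Big)^{1/2}\le\sqrt{C_d\,\mathsf v}+C_d\big(\mathbb E\max_i\|S_i\|_{\rm op}^2\big)^{1/2},$$

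where $C_d=4(1+2\lceil\log(d_1+d_2)\rceil)$ and

$$\mathsf v=\Big\|\sum\mathbb ES_iS_i^*\Big\|_{\rm op}\vee\Big\|\sum\mathbb ES_i^*S_i\Big\|_{\rm op}.$$

We take $S_i=(H^{(i)}-\mathbb EH)/n$, where $H^{(i)}$ is computed from document $i$. Here $C_d\lesssim p$.

Schur's test gives $\|H\|_{\rm op}^2\le\max R_1\cdot\max R_2$. Together with (4) and $n\le e^p$, this shows $\mathbb E\max_i\|S_i\|_{\rm op}^2\lesssim\Gamma^2/n^2$.

The kernel of $\mathbb EHH^*$ is symmetric and nonnegative. Its norm is therefore at most its largest row sum. The row sum at $a$ is

$$\mathbb E\sum_\gamma\lambda(\gamma)H(a,\gamma)R_2(\gamma)\le\|R_1(a)\|_{L^{p/(p-1)}}\,\|\max R_2\|_{L^p}.$$

By interpolation,

$$\|R_1(a)\|_{L^{p/(p-1)}}\le\|R_1(a)\|_{L^1}^{1-2/p}\|R_1(a)\|_{L^2}^{2/p}\lesssim\Gamma^{2/p}\lesssim1.$$

Hence $\|\mathbb EHH^*\|_{\rm op}\lesssim\Gamma$. The same argument applies to $H^*H$. Centering only decreases these two operators, so $\mathsf v\lesssim\Gamma/n$. The second moment of the fluctuation is thus $\lesssim p\Gamma/n+(p\Gamma/n)^2\lesssim\zeta$. ∎

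### B.2 From the estimated kernel to word classes

We identify a function of $\gamma\in\mathcal C$ with a function of $b\in A$ through $\gamma=\mathcal C(b)$. The kernel $M$ in (3) is defined on $[W]^2$. By Lemma 7, it is bounded and Lipschitz in both arguments. Put

$$\epsilon:=\operatorname{err}(\mathcal C,\lambda)+K^{-2\beta/m}+K\|\widehat M-\overline M\|_{\rm op}^2,\qquad w:=\mathcal W_d(\lambda,\lambda').$$

The remainder of the argument is conditional on the corpus.

*Step 1: the effect of the old classes.* For every $a$,

$$|\overline M(a,\mathcal C(b))-M(a,b)|\le B^k\sum_j\mathbb E|Q_h(b'\oplus_jY')-Q_h(b\oplus_jY)|.$$

The right side is bounded, and its mean over $b\sim\lambda$ is $kB^k\operatorname{err}(\mathcal C,\lambda)$. Hence $\|\overline M-M\|_{\rm HS}^2\lesssim\operatorname{err}(\mathcal C,\lambda)$.

*Step 2: denoising and clustering.* Replace each row of $\overline M$ by the row of a representative of its $K$-cell, and call the result $M^\circ$. It has at most $K$ distinct rows. Since $\overline M$ is Lipschitz in $a$, we have $t:=\|M^\circ-\overline M\|_{\rm HS}\lesssim K^{-\beta/m}$.

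Let $x=\|\widetilde M-\overline M\|_{\rm HS}$. Expanding the inequality $\|\widehat M-\widetilde M\|_{\rm HS}^2\le\|\widehat M-M^\circ\|_{\rm HS}^2$ gives

$$x^2-t^2\le2\langle\widehat M-\overline M,\widetilde M-M^\circ\rangle\le2\sqrt{2K}\,\|\widehat M-\overline M\|_{\rm op}\,(x+t),$$

because $\widetilde M-M^\circ$ has rank at most $2K$. Thus $x^2\lesssim\epsilon$.

The optimal $K$-means cost is at most $\|\widetilde M-M^\circ\|_{\rm HS}^2\lesssim\epsilon$. The clustering step therefore returns a partition $\mathcal C''$ and a kernel $M'$ whose rows are constant on its classes, with $\|M'-\widetilde M\|_{\rm HS}^2\lesssim\epsilon$. By Step 1, also $\|M'-M\|_{\rm HS}^2\lesssim\epsilon$.

Let $a\sim\lambda'$, and let $a'$ be its resample under $\mathcal C''$. The function $f(b):=M(a,b)-M(a',b)$ satisfies

$$\mathbb E\|f\|_{L^2(\lambda)}^2\le4\|M'-M\|_{\rm HS}^2\lesssim\epsilon. \tag{6}$$

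*Step 3: similar rows imply similar words.* Let

$$\Theta:=\sum_j\mathbb E\big(Q_h(a\oplus_jY)-Q_h(a'\oplus_jY)\big)^2,\qquad Y\sim\lambda^r.$$

Then $\Theta=\mathbb E[f(a)-f(a')]=2\mathbb Ef(a)$, by exchangeability.

Couple $a$ with $b_0\sim\lambda$ so that $\mathbb Ed(a,b_0)=w$. Fix $K'\in\mathbb N$, and let $S$ be the $K'$-cell of $b_0$. Draw $b$ from $\lambda(\cdot\mid S)$, conditionally independently of $(a,a')$. The Lipschitz property gives $\mathbb E|f(a)-f(b)|\lesssim w+K'^{-\beta/m}$. Moreover, by (6) and the Cauchy–Schwarz inequality,

$$\mathbb E|f(b)|\le\mathbb E\big[\|f\|_{L^2(\lambda)}\lambda(S)^{-1/2}\big]\lesssim\sqrt{\epsilon\,\mathbb E\lambda(S)^{-1}}\le\sqrt{\epsilon K'}.$$

With $K'=\lceil\epsilon^{-m/(m+2\beta)}\rceil$, we obtain $\Theta\lesssim w+\epsilon^{2\kappa}$. For $\epsilon>1$ this holds because $\Theta$ is bounded.

*Step 4: conclusion.* In the definition of $\operatorname{err}(\mathcal C'',\lambda')$, replace the coordinates of $Z$ by their resamples one at a time. At each step the other coordinates have law $\lambda'^r$. Changing this law to $\lambda^r$ costs $O(w)$. Hence

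$$\operatorname{err}(\mathcal C'',\lambda')\lesssim w+\sqrt\Theta\lesssim(w+\epsilon)^\kappa.$$

The classes merged in the last step of the algorithm have total mass at most $1/K$. Merging them changes the law of $(a,a')$ by at most $2/K$ in total variation. It therefore changes the error by $O(1/K)$, and $1/K\le(K^{-2\beta/m})^\kappa$. Lemma 8 and Jensen's inequality complete the proof. ∎

## C Proof of Proposition 6

Set $X_t=X_1$ for $t\le0$. Call $t\in[T]$ a *match* if $X_{t-r},\dots,X_{t-1}$ have the same classes as the last $r$ tokens of the prompt. If a match exists, let $\widehat\pi(\gamma)$ be the fraction of matches with $X_t\in\gamma$.

*Construction.* The encoder writes the one-hot vector of $\mathcal C(X_t)$.

The first block has $r$ heads. Head $i$ uses the score $\Lambda_1\cos((s-t+i)/T)$, which is bilinear in the positional encodings. For large $T$, this score is maximal at $s=\max(t-i,1)$, with a gap of at least $c\Lambda_1/T^2$. The head copies the class vector at that position into unused coordinates. The ReLU network of this block is the identity.

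The second block has one head. At $t=T$, its score is $\Lambda_2$ times the number of agreements between the classes of $X_{s-r},\dots,X_{s-1}$ and those of $X_{T-r+1},\dots,X_T$. This is an inner product of the copied vectors. The value is the class vector of $X_s$. Take $\Lambda_2=C\log(TK)$ and $\Lambda_1=C'T^2\log(TK)$ with large constants. If a match exists, the head returns $\widehat\pi$ up to an error $1/(TK^2)$.

The last ReLU network acts on coordinate $\gamma$ by a piecewise linear interpolant of

$$x\mapsto\log\operatorname{clip}_{[1/B,B]}(x/\mu(\gamma)).$$

With $O(T)$ knots, the interpolation error is at most $1/T$ and the slope is $O(K^2)$. The network also outputs a constant coordinate. For word $w$, the decoder reads coordinate $\mathcal C(w)$ and adds $\log\mu(w)$.

The prediction is thus $\widehat p(w)\propto\mu(w)\widetilde q(w)$ with $\widetilde q\in[1/B,B]$. If a match exists, $\widetilde q(w)$ is within $C/T$ of the clipped value of $\widehat\pi(\mathcal C(w))/\mu(\mathcal C(w))$.

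*Risk.* Let $\widehat P$ be the empirical distribution on $\mathcal C^k$ of the $T$ class $k$-grams in the padded prompt. Let $\overline P$ be its stationary counterpart given $h$. By Lemma 7(c), the covariances decay geometrically, so $\mathbb E\|\widehat P-\overline P\|_2^2\lesssim1/T$.

Let $\widehat Q$ and $\overline Q$ be the corresponding densities with respect to $\mu^k$, constant on products of classes. The second is the average of $Q_h$ over such products. Each product has mass at least $K^{-2k}$. Consequently,

$$\mathbb E\|\widehat Q-\overline Q\|_\infty\lesssim K^{2k}/\sqrt T,\qquad\mathbb E\|\overline Q-Q_h\|_{L^1(\mu^k)}\le\operatorname{err}(\mathcal C,\mu).$$

Let $x$ be the last window of the prompt, and put $\epsilon(x)=\|\widehat Q(x,\cdot)-Q_h(x,\cdot)\|_{L^1(\mu)}$. Given $h$, the density of $x$ is at most $B^r$. Therefore

$$\mathbb E\epsilon(x)\lesssim K^{2k}/\sqrt T+\operatorname{err}(\mathcal C,\mu).$$

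If a match exists, normalizing $\widehat Q(x,\cdot)$ gives $w\mapsto\widehat\pi(\mathcal C(w))/\mu(\mathcal C(w))$. By Lemma 7(b), this function is within $2B^k\epsilon(x)$ of $q_h(x,\cdot)$ in $L^1(\mu)$. Clipping does not increase the distance. If no match exists, then $\epsilon(x)\ge B^{-k}$. In both cases,

$$\|\widetilde q-q_h(x,\cdot)\|_{L^1(\mu)}\lesssim\epsilon(x)+1/T.$$

Both functions take values in $[1/B,B]$. The Kullback–Leibler divergence, which equals $\sum\mu q_h\log(q_h/\widetilde q)+\log\sum\mu\widetilde q$, is therefore at most a constant times their $L^1(\mu)$ distance. ∎

## D Proofs of the lower bounds

### D.1 The hard models

Let $W=2kQ$. A word is a triple $(j,x,b)$ with *type* $j\in[k]$, *index* $x\in[Q]$ and *sign* $b\in\{\pm1\}$. Let $\pi$ be the law on $[Q]$ with $\pi_x\propto2^{-\alpha\lfloor\log_2x\rfloor}$, and set $\mu(j,x,b)=\pi_x/(2k)$. With the words ordered by index, Assumption 1 holds.

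A secret $\sigma\in\{\pm1\}^{k\times Q}$ gives the word $(j,x,b)$ the *label* $b\sigma_{j,x}$. A $k$-gram is *active* if its types are $1,\dots,k$ in this order. The context is a uniform sign $\xi$. For a small constant $\theta>0$, put

$$q_\xi(z)=1+\theta\xi\,\mathbf 1\{z\text{ active}\}\prod_{j=1}^k\operatorname{label}(z_j). \tag{7}$$

The first $r$ tokens are i.i.d. with law $\mu$. Write $P_\sigma$ for the law of a document, and put $P_0=\mu^{T+1}$.

Under $P_\sigma$, types and indices are i.i.d., and active $k$-grams never overlap. Given the types, the indices and $\xi$, the signs are uniform with one exception. Independently in each active $k$-gram, their product has mean $\theta\xi\prod_j\sigma_{j,x_j}$.

*These are N2F models.* Embed a word of type $k$ with label $l$ as $(l,1,0,0,0)/\sqrt2$. Embed the other words as $(0,0,e,0)$, where $e\in\mathbb S^1$ takes $2r$ fixed distinct values determined by the type and the label.

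For $j\le r$, choose a smooth function $\chi_j$ with $|\chi_j|\le1$. It should equal the label at the two points of type $j$, and vanish at the other embedding points and at the origin. Put $\psi(v_1,\dots,v_r)=\prod_j\chi_j(v_j)$ and $t=\operatorname{artanh}\theta$, and define

$$h_\xi=\big(\sqrt2\,t\xi\psi,\ -\sqrt2\,\psi^2\log\cosh t,\ 0,\ 0,\ h_5\big),$$

with $h_5>0$ chosen so that $\|h_\xi\|_2=\delta_2$. For small $\theta$, this function is smooth. Since $e^{\pm t}/\cosh t=1\pm\theta$, model (2) with $g_0=0$ is exactly (7).

Each group of $2k$ words with the same index has the same distribution of embeddings. Hence $\mathcal W_d(\mu_J,\mu)\le C_r/J$, and Assumption 2 holds.

*A test statistic.* Given a predictor and a test document whose last token is $(j,x,b)$, let $\widehat b\in\{\pm1\}$ maximize the predicted probability of $(j,x,\cdot)$. Define

$$Z=b\,\widehat b\,\mathbf 1\{\text{the last }k\text{-gram is active}\}.$$

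Let $\mathcal E$ be the event that the last $k$-gram is active and $\widehat b$ is not the sign favored by (7).

**Lemma 9.** *Under $P_0$, we have $\mathbb EZ=0$. Under $P_\sigma$, we have $\mathbb EZ=\theta(k^{-k}-2\mathbb P(\mathcal E))$ and $\mathcal R\ge\theta^2\mathbb P(\mathcal E)^2/2$. In particular, $\mathbb EZ\le\theta k^{-k}/2$ implies $\mathcal R\ge c_0:=\theta^2k^{-2k}/32$.*

*Proof.* The two formulas for $\mathbb EZ$ follow by conditioning on everything except $b$.

Suppose the prompt ends with types $1,\dots,r$. The true probabilities of the two words $(k,x,\pm1)$ differ by $\theta\pi_x/k$, and their sum is $\pi_x/k$. If the predictor orders them wrongly, they contribute at least $\theta\pi_x/k$ to its $\ell^1$ error. The expected $\ell^1$ error is thus at least $\theta\mathbb P(\mathcal E)$. Pinsker's and Jensen's inequalities give the bound on $\mathcal R$. ∎

### D.2 Proof of Theorem 1(3)

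Draw $\sigma$ uniformly. Suppose the last $k$-gram is active and the index $x$ of its last token has not occurred in the corpus or the prompt. Then $\sigma_{k,x}$ is independent of the observations, the context and the other entries of $\sigma$. So $\mathcal E$ has conditional probability $1/2$. A union bound gives

$$\mathbb P(\mathcal E)\ge\tfrac12k^{-k}\sum_x\pi_x\big(1-(n+1)(T+1)\pi_x\big)_+.$$

Choose $\gamma\in(\nu+\tau,1)$. The indices $x\ge W^\gamma$ satisfy $\pi_x\le W^{-\gamma}$, and their total mass is bounded away from zero. Hence $\mathbb P(\mathcal E)\gtrsim1$ for some $\sigma$, and Lemma 9 applies. ∎

### D.3 Proof of Theorem 1(4)

The hypothesis forces $\eta>0$. Let $V$ be a power of two and put $D=V^2$. For a large constant integer $a$, let $Q=D^a-1$ and $a_0=\lceil a\nu\rceil+1$. Then $W\asymp D^a$, and $D^{a_0}\ge n+1$ for large $V$.

We start from an XOR instance of order $\ell=2\ell_1$, where $\ell_1=a_0+k(a-1)$, with bias $\theta_0=\sqrt\theta$. Its coordinates are of three kinds:

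- $a_0$ document coordinates;
- digit coordinates $(j,i)\in[k]\times[a-1]$;
- $\ell_1$ auxiliary coordinates.

Identify a base-$D$ digit with a pair $e=(i,i')\in[V]^2$. For a coordinate $c$, put $\overline y_c(e)=y_c(i)y_c(i')$. The *depth* of an index $x$ is $\lfloor\log_Dx\rfloor$. Let $\operatorname{dig}_i(x)$ be its $i$-th lowest digit, and define

$$\sigma_{j,x}=\prod_{i\le\operatorname{depth}(x)}\overline y_{(j,i)}(\operatorname{dig}_i(x)).$$

For a tuple $e$ of $a_0$ digits, let $\sigma_0(e)$ be the analogous product over the document coordinates. We now generate $n+1$ documents from $P_\sigma$ without knowing $\sigma$.

*Step 1: equations at every scale.* For $I\in\{0,\dots,a-1\}^k$, let $S_I$ consist of the document coordinates and all $(j,i)$ with $i\le I_j$. Take a fresh batch of $\lfloor V^{\ell_1-1/4}\rfloor$ samples, and sort them into cells by their entries outside $S_I$. From each cell with at least two samples, take the first two and multiply their signs.

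The secrets outside $S_I$ cancel. The selection does not depend on the entries in $S_I$ or on the noise, and the pairs are disjoint. We therefore obtain a pool of independent equations. Each has uniform digits $(e_c)_{c\in S_I}$ and a sign with mean $\theta\prod_{c\in S_I}\overline y_c(e_c)$.

There are $V^{2\ell_1-|S_I|}$ cells, which is at least the batch size. Use only a Poisson number of the samples, with mean half the batch size. The cell counts are then independent, and the expected number of cells with two or more samples is of order $V^{|S_I|-1/2}$. With probability tending to one, pool $I$ thus contains at least

$$V^{|S_I|-1}=D^{(a_0+\sum_jI_j-1)/2} \tag{8}$$

equations. All $a^k$ batches together use at most $V^{\ell/2-1/8}$ samples.

*Step 2: Zipf indices.* We generate $2TD^{a_0}$ independent *records* $(e,x_1,\dots,x_k,Y)$. In a record, $e$ is uniform, the $x_j$ are i.i.d. with law $\pi$, and the sign $Y$ has conditional mean $\theta\sigma_0(e)\prod_j\sigma_{j,x_j}$.

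For each record, first draw the numbers $\lfloor\log_2x_j\rfloor$ from their law under $\pi$. This determines the vector $I$ of depths. Take the next unused equation from pool $I$. It supplies $e$, the lowest $I_j$ digits of each $x_j$, and $Y$. Fill in the remaining bits of $x_j$ uniformly. The resulting law is correct because $\pi$ is constant on dyadic intervals.

The probability of depth $i$ is

$$\lesssim D^{(i+1-a)(1-\alpha)}\le D^{(i+1-a)\eta}\le D^{i/2+1-a\eta}.$$

The expected demand on pool $I$, divided by (8), is therefore

$$\lesssim TD^{a_0/2+k+1/2-ak\eta}\lesssim D^{a(\tau+\nu/2-k\eta)+k+3/2}. \tag{9}$$

Since $\nu+2\tau<2k\eta$, this tends to zero when $a$ is large enough. By Markov's inequality, with probability tending to one, no pool is exhausted.

*Step 3: documents.* By the Chernoff bound, with probability tending to one, every value of $e$ occurs in at least $T$ records. Assign distinct values of $e$ to the $n+1$ documents.

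For each document, draw a uniform sign $\xi'$ and an i.i.d. uniform sequence of types. Outside the active $k$-grams, draw indices from $\pi$ and signs uniformly. For each active $k$-gram, use a new record with the assigned value of $e$. Take the indices from the record, and draw the $k$ signs uniformly subject to their product being $\xi'Y$.

In the planted case, this gives independent documents from $P_\sigma$, with contexts $\xi'\sigma_0(e)$. In the null case, it gives independent documents from $P_0$. Both statements hold up to total variation $o(1)$, which covers the failure events above and the rounding of $\pi$.

*Step 4: the test.* Run the learner on the first $n$ documents, compute $Z$ on the last, and accept with probability $(1+Z)/2$. Suppose the learner's maximal risk is below $c_0$ for all large $W$. By Lemma 9, the test then has advantage at least $\theta k^{-k}/4-o(1)$. It runs in time polynomial in $V$, which contradicts the conjecture. ∎

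### D.4 Proof of Corollary 4

Take $\alpha=0$ and fix $\xi=1$. Give each word an additional component $e$, ranging over $D$ equally spaced points of $\mathbb S^1$, so that $W=2kQD\asymp D^{a+1}$. Put $\phi_2=e$ and $h\equiv(\delta_2,0)$. Let $\phi_1$ and $g_0$ be the first four coordinates of the embedding and of $h_{+1}$ from D.1.

Under (2), the components $e$ are i.i.d. with a known law. They are independent of the remaining components, which follow (7). Lemma 9 is unchanged.

The embedding condition of [18] has two parts. First, each $\epsilon$-ball around an embedding point must contain a fraction of the words of order at least $\epsilon$. This holds for equally spaced points. Second, the exponentially tilted means of $\phi_2$ must be within $\tilde O(W^{-1/2})$ of those of the uniform law on the circle. The discrepancy is governed by the error of the trapezoidal rule for smooth periodic functions, which decays faster than any power of $D$.

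Now repeat D.3 with $a_0=0$, $\xi'=1$ and $(n+1)T$ records, shared among the documents. The ratio (9) becomes

$$\lesssim D^{(a+1)(\nu+\tau)-ak/2+k+1/2},$$

which tends to zero for large $a$. With probability tending to one, the pool with $S_I=\emptyset$ is never requested. The same test applies. ∎

### D.5 Proof of Theorem 3

Let $\sigma,\sigma'$ be independent and uniform. Put $L_\sigma=dP_\sigma/dP_0$ and

$$\rho_j=\sum_x\pi_x\sigma_{j,x}\sigma'_{j,x},\qquad\rho=\prod_{j=1}^k\rho_j.$$

The $\rho_j$ are independent. Given the types, a document has some number $A\le T$ of active $k$-grams, and these are disjoint. Hence, in $L^2(P_0)$, we have $\langle L_\sigma,L_{\sigma'}\rangle=\mathbb E(1+\theta^2\xi\xi'\rho)^A$, with the expectation over $A$ and two independent contexts. It follows that

$$0\le\langle L_\sigma-1,L_{\sigma'}-1\rangle\le\cosh(T\rho)-1\le T^2\rho^2e^{T|\rho|}. \tag{10}$$

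*Exponential moments.* Let $p=1/(1-\eta)\in(1,2]$. A direct computation gives $\|\pi\|_2\le\|\pi\|_p\lesssim W^{-\eta}\log W$.

Split $\rho_j$ at $x=J$, as in [22]. By Hölder's inequality, the first $J$ terms sum to at most $J^\eta\|\pi\|_p$ in absolute value. Since $\pi$ is non-increasing, the remaining coefficients have $\ell^2$-norm at most $J^{\eta-1/2}\|\pi\|_p$. Hoeffding's inequality yields

$$\mathbb P(|\rho_j|>3J^\eta\|\pi\|_p)\le2e^{-J}.$$

Let $J_j$ be the smallest positive integer with $|\rho_j|\le3J_j^\eta\|\pi\|_p$. It has exponential tails. As $|\rho_j|\le1$,

$$T|\rho_j|^k\le T|\rho_j|^{k\wedge(1/\eta)}\lesssim TW^{-(k\eta\wedge1)}(\log W)^k\,J_j=o(1)\,J_j.$$

The last step uses $\tau<k\eta$ and $\tau<1$. Since $|\rho|\le k^{-1}\sum_j|\rho_j|^k$, we conclude that $\mathbb Ee^{CT|\rho|}=O(1)$ for every constant $C$.

*One query.* Fix $i\in\mathbb N$. By (10), the Cauchy–Schwarz inequality and Khintchine's inequality,

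$$\mathbb E\langle L_\sigma-1,L_{\sigma'}-1\rangle^{2i}\lesssim(T\|\pi\|_2^k)^{4i}.$$

For a unit vector $g\in L^2(P_0)$, this gives

$$\mathbb E\langle g,L_\sigma-1\rangle^{2i}=\big\langle g^{\otimes2i},\mathbb E(L_\sigma-1)^{\otimes2i}\big\rangle\le\big\|\mathbb E(L_\sigma-1)^{\otimes2i}\big\|\lesssim(T^2\|\pi\|_2^{2k})^i.$$

Let a query $f$ have means $f_0$ under $P_0$ and $f_\sigma$ under $P_\sigma$. Its variance under $P_0$ is at most $f_0(1-f_0)$. By Markov's inequality, the bound

$$|f_\sigma-f_0|\le\tfrac12\sqrt{f_0(1-f_0)/n} \tag{11}$$

fails with probability $\lesssim(nT^2\|\pi\|_2^{2k})^i\lesssim W^{-ci}$. Here $c>0$ does not depend on $i$, so the failure probability is smaller than any power of $1/W$.

If (11) holds, then $f_0$ is an admissible answer. Indeed, let $t$ be the tolerance under $P_\sigma$ and put $\delta=|f_\sigma-f_0|$. Then

$$\delta^2\le\frac{f_\sigma(1-f_\sigma)+\delta}{4n}\le\frac{t^2+t\delta}4,$$

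and so $\delta\le t$.

*All queries.* Answer with $f_0$ whenever this is admissible. Fix the learner's random seed and consider the run in which every answer is $f_0$. This run determines polynomially many queries and one predictor, none of which depends on $\sigma$. Add the query $(1+Z)/2$ for that predictor.

With probability $1-o(1)$ over $\sigma$, all these queries satisfy (11). In that case the learner outputs the same predictor under $P_\sigma$, and $\mathbb EZ\le n^{-1/2}$. Averaging over the seed, we find a secret $\sigma$ with $\mathbb EZ\le o(1)$. Lemma 9 gives $\mathcal R\ge c_0$. ∎

## E Proof of Theorem 1(1)

Let $K=\lceil\log W\rceil$. Each map $c:[W]\to[K]$ defines a class-based law for a document, as follows. Draw the first $r$ tokens from $\mu$. Predict each later class by Laplace's rule over the nonempty classes, separately for each pattern of $r$ preceding classes. Within a class, draw the word in proportion to $\mu$. Extend this law independently to $n+1$ documents, and let $P^*$ be the uniform mixture over all $K^W$ maps.

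Consider the map given by the $K$-cells. For every $h$, some fixed matrix of class transitions approximates $\log q_h$ uniformly within $CK^{-\beta/m}$. To obtain it, evaluate $q_h$ at representatives of the preceding classes and average over the class of the next word. On every document, Laplace's rule loses at most $K^k\log(T+2)$ in log-likelihood against any such matrix.

Given the contexts, the Kullback–Leibler divergence from the true law of $n+1$ documents to $P^*$ is therefore at most

$$W\log K+(n+1)\big(C+K^k\log(T+2)+CTK^{-\beta/m}\big).$$

By the chain rule, this also bounds the sum of the risks of the conditional laws $p^*_{i,t}$ of $P^*$. Here $p^*_{i,t}$ predicts from the first $i-1$ documents and the first $t$ tokens of document $i$.

For $i\le n+1$ and $r\le t\le T$, apply $p^*_{i,t}$ to the first $i-1$ training documents and the *last* $t$ tokens of the prompt. Given $h$, Lemma 7(a) shows that the law of those tokens has density at most $B^{2r}$ with respect to the law of the first $t$ tokens. The risk thus increases by at most this factor.

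Let $\widehat p$ be the average of these predictors. By convexity,

$$\mathcal R(\widehat p)\lesssim\frac{W\log K}{nT}+\frac{K^k\log(T+2)}T+K^{-\beta/m},$$

which tends to zero when $\nu+\tau>1$. ∎
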